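\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\allowdisplaybreaks

\title[Block-radial Restriction-Extension estimates]{A short proof of the optimal bounds for the
Restriction-Extension operator on block-radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Mandel's characterization of the exponents $p,q$ for which the
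  Restriction-Extension operator of the sphere maps block-radial $L^p$-functions to $L^q$. After a partition of
  unity, the operator is a time integral of a radial half-wave propagator in one block times a dispersive
  propagator in the other, and the two factors can be estimated separately. The same argument gives the
  block-radial Stein-Tomas inequality and Limiting Absorption Principle, for any number of blocks.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the surface measure on $\Sp^{d-1}\subset\R^d$. The Restriction-Extension operator is
$$
  Tf(x):=(2\pi)^{-\frac d2}\int_{\Sp^{d-1}}\hat f(\omega)e^{ix\cdot\omega}\,d\sigma(\omega).
$$
On general functions it is bounded from $L^p$ to $L^q$ exactly when
$\min\{\frac1p,\frac1{q'}\}>\frac{d+1}{2d}$ and $\frac1p-\frac1q\geq\frac2{d+1}$, see for
instance~\cite{Gut,Man}. The second condition comes from Knapp's example and can be relaxed for functions
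that are invariant under $G_k:=O(d-k)\times O(k)$. Mandel and Oliveira e Silva~\cite{MO} found the optimal
Stein-Tomas inequality for such functions, which settles the case $q=p'$. The full range is due to
Mandel~\cite[Theorem~1]{Man}, and the purpose of this note is a simpler proof of his result.

\begin{thm}[Mandel]\label{thm:main}
  Let $d\geq2$, $k\in\{1,\ldots,d-1\}$, $m:=\min\{k,d-k\}$ and $p,q\in[1,\infty]$. The operator $T$ is bounded
  from $L^p_{G_k}(\R^d)$ to $L^q_{G_k}(\R^d)$ if and only if
  \begin{equation}\label{eq:range}
    \min\left\{\frac1p,\frac1{q'}\right\}>\frac{d+1}{2d},\qquad \frac1p-\frac1q\geq\frac2{d+m}.
  \end{equation}
\end{thm}

The proof in~\cite{Man} starts from the Stein-Tomas inequality of~\cite{MO}. It also needs a long analysis of
two-dimensional oscillatory integrals with singular amplitudes and real interpolation of mixed Lorentz spaces,
and it treats the cases $m=1$, $1<m<\frac d2$ and $m=\frac d2$ separately. For $m\geq2$ there is now a second
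route. Kinoshita, Lee, Oliveira e Silva and Shiraki~\cite{KLOS} have solved the $G_k$-symmetric restriction
problem, and one can factor $T$ through a suitable space $L^r(\Sp^{d-1})$ and apply their theorem twice. That
theorem relies on~\cite{MO}, the restriction theorem for the circle, the Stein-Weiss inequality and separate
weighted estimates for four terms of a Bessel expansion.

The proof below uses none of these results and has no case distinction. Apart from elementary inequalities, it
needs only the classical asymptotics of Fourier transforms of measures on spheres and the theorems of
Riesz-Thorin and Marcinkiewicz.

\medskip

Our key estimate applies equally to the operator
$$
  (|D|^s-1+i0)^{-1}f:=\lim_{\eps\to0^+}\mathcal F^{-1}\left(\frac{\hat f}{|\cdot|^s-1+i\eps}\right).
$$
So we also recover the Limiting Absorption Principle of~\cite[Theorem~2]{Man}. Its nonsymmetric version for
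$s=2$ goes back to Kenig, Ruiz and Sogge~\cite{KRS} and Guti\'errez~\cite{Gut}.

\begin{thm}[Mandel]\label{thm:LAP}
  Let $d,k,m$ be as above and $s>0$. Suppose that $p,q\in[1,\infty]$ satisfy~\eqref{eq:range} and
  \begin{equation}\label{eq:sobolev}
    \frac1p-\frac1q\leq\frac sd,\qquad
    \left(\frac1p,\frac1q\right)\notin\left\{\left(1,\frac{d-s}d\right),\left(\frac sd,0\right)\right\}.
  \end{equation}
  Then $(|D|^s-1+i0)^{-1}$ is bounded from $L^p_{G_k}(\R^d)$ to $L^q_{G_k}(\R^d)$.
\end{thm}

We use the symmetry of only one block at a time, so the proofs also give the following extension. The study of
more than two blocks was proposed in~\cite{MO}.

\begin{cor}\label{cor:blocks}
  Let $G=O(d_1)\times\dots\times O(d_N)$ with $N\geq2$ and $d_1+\dots+d_N=d$. Theorems~\ref{thm:main}
  and~\ref{thm:LAP} remain true with $G$ in place of $G_k$ and $m:=\min_i d_i$. In particular,
  $$
    \int_{\Sp^{d-1}}|\hat f|^2\,d\sigma\les\|f\|_p^2
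    \qquad\text{for $G$-symmetric $f$ and }1\leq p\leq\frac{2(d+m)}{d+m+2}.
  $$
\end{cor}

\begin{rem}
  The method of~\cite{Man} additionally yields Lorentz space estimates on the part of the boundary
  that~\eqref{eq:range} excludes. These are not part of Theorem~\ref{thm:main}, and we do not reprove them.
\end{rem}

\subsection{Proof idea}

Put $n:=d-k$ and write $x=(y,z)$, $\xi=(\eta,\zeta)\in\R^n\times\R^k$. Every point of the sphere has
$\eta\neq0$ or $\zeta\neq0$, and the two cases differ only by an exchange of the blocks. Where $\eta\neq0$, the
sphere is the zero set of
\begin{equation}\label{eq:Lambda}
  \Lambda(\xi):=|\eta|-\sqrt{1-|\zeta|^2}\qquad\text{on}\qquad\Omega:=\{\xi:\eta\neq0,\ |\zeta|<1\}.
\end{equation}
We write $\delta(\Lambda)=\frac1{2\pi}\int_\R e^{it\Lambda}\,dt$ and decompose dyadically in $t$. This defining
function has two advantages. First, $e^{it\Lambda(D)}$ is the product of the half-wave propagator in $y$ and a
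propagator in $z$ with the usual dispersive decay. Second, radial waves travel at unit speed. The kernel of the
half-wave propagator between the radii $r$ and $r'$ is therefore concentrated at the four times $t=\pm r\pm r'$,
and we can afford to integrate its absolute value in $t$. H\"older's inequality then gives an
$L^p$-$L^{p'}$-bound for each dyadic piece (Lemma~\ref{lem:diagonal}). The $L^p$-$L^2$-bound, for
which~\cite{Man} invokes~\cite{MO}, follows from this one by a $T^*T$ argument. Interpolation and summation
finish the proof.

\medskip

The contribution of this note is the use of~\eqref{eq:Lambda} to separate the blocks. The other ideas are known.
Interpolating three dyadic bounds and summing them by Bourgain's method~\cite{Bou,CSWW} is the scheme
of~\cite{Gut,Man}, although we never need the endpoint versions of those bounds. Dyadic decompositions in the
variable dual to a defining function appear in~\cite{CKLS,JKL}, and the splitting of the sphere into two parts
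appears in~\cite{KLOS}. The kernel bound for radial waves is familiar from radial Strichartz estimates,
see~\cite{Ster}. The $T^*T$ step follows Tomas~\cite{Tom} and the time-localized estimates of Keel and
Tao~\cite{KT} and Foschi~\cite{Fos}. For the necessity part we use a form of the symmetric Knapp example
from~\cite{MO}.

\subsection{Notation and standard facts}

The Fourier transform $\mathcal Ff=\hat f$ is normalized to be unitary, $\langle\cdot,\cdot\rangle$ is the
$L^2$ inner product and $\mu(D)f:=\mathcal F^{-1}(\mu\hat f)$. A subscript $G_k$ indicates the subspace of
$G_k$-symmetric functions. Boundedness from $L^p_{G_k}$ to $L^q_{G_k}$ means that the corresponding inequality
holds on the space $\mathcal S_{G_k}(\R^d)$ of symmetric Schwartz functions. Constants in $\les$ and $\simeq$
may depend on dimensions, exponents and fixed cut-off functions. By Young's inequality,
\begin{equation}\label{eq:young}
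  \|\mu(D)f\|_q\les\|f\|_p\qquad\text{if }\mu\in C_0^\infty(\R^d),\ 1\leq p\leq q\leq\infty.
\end{equation}
Throughout, we identify $(p,q)$ with the point $(u,v)$ given by
$$
  u:=\frac1p-\frac12,\qquad v:=\frac12-\frac1q.
$$
Then \eqref{eq:range} says that the condition
\begin{equation}\label{eq:range_n}
  u,v>\frac1{2d},\qquad u+v\geq\frac2{d+n}
\end{equation}
holds both as it stands and with $k$ in place of $n$. We take the following three facts from textbooks.

\medskip

\emph{Bessel asymptotics} (\cite[Chapter~VIII]{St93}, \cite[Theorem~1.2.1]{Sog}). For $l\geq1$ and $w\in\R^l$
let $\mathcal J_l(|w|):=(2\pi)^{-l/2}\int_{\Sp^{l-1}}e^{iw\cdot\omega}\,d\sigma(\omega)$. There is a smooth
function $a$ on $(0,\infty)$ such that
\begin{align}
  \mathcal J_l(r)&=a(r)e^{ir}+\ov{a(r)}e^{-ir},\qquad
    |a^{(\nu)}(r)|\les r^{\frac{1-l}2-\nu}\quad(r>0,\ \nu=0,1,2), \label{eq:bessel1}\\
  \mathcal J_l(r)&=\sqrt{2/\pi}\;r^{\frac{1-l}2}\Big(\cos\big(r-\tfrac{(l-1)\pi}4\big)+O(r^{-1})\Big)
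    \quad\text{as }r\to\infty. \label{eq:bessel2}
\end{align}
This includes $l=1$, where $\mathcal J_1(r)=\sqrt{2/\pi}\cos r$.

\medskip

\emph{Fourier decay of smooth densities on $\Sp^k$} (\cite[Chapter~VIII, Theorem~1]{St93}). If $\psi$ is smooth
with compact support in the open unit ball of $\R^k$, then
\begin{equation}\label{eq:decay}
  \left|\int_{\R^k}e^{i(z\cdot\zeta-t\sqrt{1-|\zeta|^2})}\psi(\zeta)\,d\zeta\right|\les(1+|t|)^{-\frac k2}
  \qquad(z\in\R^k,\ t\in\R).
\end{equation}

\medskip

\emph{Marcinkiewicz' theorem} (\cite[Chapter~V, Theorem~3.15]{SW}). Let $1<p_i<q_i<\infty$ for $i=0,1$, with
$p_0\neq p_1$ and $q_0\neq q_1$. Suppose that a bounded linear operator $S$ on $L^2(\R^d)$ satisfies
$|\langle S\ind_E,\ind_F\rangle|\leq M|E|^{1/p_i}|F|^{1/q_i'}$ for $i=0,1$ and all sets $E,F$ of finite measure.
Then $\|Sf\|_q\les M\|f\|_p$ whenever $(\frac1p,\frac1q)$ lies on the open segment between the points
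$(\frac1{p_i},\frac1{q_i})$.

\section{The Restriction-Extension operator on $G_k$-symmetric functions}

In this section we prove Theorem~\ref{thm:main}. The open sets $\Omega$ and
$\Omega':=\{\xi:\zeta\neq0,\ |\eta|<1\}$ are $G_k$-invariant and cover the sphere. Averaging a partition of
unity over $G_k$, we obtain $G_k$-symmetric functions
$$
  \chi_1\in C_0^\infty(\Omega),\qquad\chi_2\in C_0^\infty(\Omega'),\qquad
  \chi_1+\chi_2=1\ \text{ near }\Sp^{d-1}.
$$
Fix real-valued $\varphi\in C_0^\infty((0,\infty))$ and $\psi\in C_0^\infty(\{|\zeta|<1\})$ such that
$\beta(\xi):=\varphi(|\eta|)\psi(\zeta)$ equals $1$ on $\supp(\chi_1)$. The two propagators are
$$
  W(t):=e^{it|D_y|}\varphi(|D_y|),\qquad V(t):=e^{-it\sqrt{1-|D_z|^2}}\psi(D_z).
$$
Let $\Pi$ denote averaging over $O(n)$ in the variable $y$. It is an orthogonal projection on $L^2$ and commutes
with every multiplier that is radial in $\eta$. For $h\in L^1(\R)$ we define
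\begin{equation}\label{eq:Th}
  T_h:=\int_\R h(t)V(t)W(t)\Pi\,dt,\qquad\text{so that}\qquad
  \widehat{T_hf}=\Big(\int_\R h(t)e^{it\Lambda}\,dt\Big)\,\beta\,\widehat{\Pi f}.
\end{equation}
This operator is bounded on all of $L^2(\R^d)$, with norm $\les\|h\|_1$. Our goal is an $L^p$-$L^q$-bound that
depends only on $\|h\|_\infty$. We begin with one estimate for each propagator.

\begin{prop}\label{prop:propagators}
  Let $t\in\R$.
  \begin{itemize}
    \item[(i)] For $1\leq p\leq2$ and $g\in\mathcal S(\R^k)$ we have $\|V(t)g\|_{p'}\les(1+|t|)^{-ku}\|g\|_p$.
    \item[(ii)] For $g\in\mathcal S(\R^n)$ we have $W(t)\Pi g(y)=\int_{\R^n}K_t(|y|,|y'|)g(y')\,dy'$, where
    $$
      |K_t(r,r')|\les(rr')^{\frac{1-n}2}\sum_{\pm,\pm}(1+|t\pm r\pm r'|)^{-2}\qquad(r,r'>0).
    $$
  \end{itemize}
\end{prop}
\begin{proof}
  Part (i) holds for $p=1$ by~\eqref{eq:decay} and for $p=2$ by Plancherel's theorem. The Riesz-Thorin theorem
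  gives the other exponents.

  For (ii) note that $\widehat{\Pi g}(\eta)=|\Sp^{n-1}|^{-1}\int_{\R^n}\mathcal J_n(|y'||\eta|)g(y')\,dy'$.
  Fourier inversion in polar coordinates gives the representation with
  $$
    K_t(r,r')=\frac1{|\Sp^{n-1}|}\int_0^\infty e^{it\rho}\mathcal J_n(r\rho)\mathcal J_n(r'\rho)
    \varphi(\rho)\rho^{n-1}\,d\rho.
  $$
  By~\eqref{eq:bessel1} this is a sum of four integrals $\int e^{i\rho(t\pm r\pm r')}b(\rho)\,d\rho$ with
  amplitudes $b$ supported in $\supp(\varphi)$. On that set
  $|\partial_\rho^\nu(a(r\rho))|\les r^{(1-n)/2}$, hence $|b^{(\nu)}|\les(rr')^{(1-n)/2}$ for $\nu\leq2$. We
  estimate each integral trivially if $|t\pm r\pm r'|\leq1$, and otherwise integrate by parts twice.
\end{proof}

We now divide the time axis into the sets
$$
  I_j:=\{t\in\R:2^j\leq1+|t|<2^{j+1}\},\qquad j\in\N_0.
$$
In the next three statements $f\in L^p(\R^d)\cap L^2(\R^d)$, and the constants are independent of $f$, $h$
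and $j$.

\begin{lem}\label{lem:diagonal}
  Assume $|h|\leq\ind_{I_j}$ and $0\leq u<\frac1{2n}$. Then
  $$
    \|T_hf\|_{p'}\les2^{j(1-(d+n)u)}\|f\|_p.
  $$
\end{lem}
\begin{proof}
  Put $R:=2^j$, $w(y):=|y|^{(1-n)/2}$ and $S_l:=\{y\in\R^n:lR\leq|y|<(l+1)R\}$ for $l\in\N_0$. If $y\in S_l$,
  $y'\in S_{l'}$ and $t\in I_j$, then $\big|t\pm|y|\pm|y'|\big|\geq(|l-l'|-3)R$. So
  Proposition~\ref{prop:propagators}(ii) yields
  \begin{equation}\label{eq:timeintegral}
    \int_{I_j}|K_t(|y|,|y'|)|\,dt\les\frac{w(y)w(y')}{(1+|l-l'|)^2}.
  \end{equation}
  Indeed, for $|l-l'|\leq3$ we integrate over all of $\R$, and otherwise we use $|I_j|=2R$ and $R\geq1$.

  Since $\frac1{p'}=\frac12-u$, the assumption on $u$ gives $0\leq(n-1)up'<1$. Thus $r^{-(n-1)up'}$ is
  nonincreasing and integrable at $0$, and for all $l$ we get
  \begin{equation}\label{eq:weight}
    \|w\|_{L^{p'}(S_l)}\simeq\Big(\int_{lR}^{(l+1)R}r^{-(n-1)up'}\,dr\Big)^{\frac1{p'}}
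    \leq\Big(\int_0^Rr^{-(n-1)up'}\,dr\Big)^{\frac1{p'}}\simeq R^{\frac12-nu}.
  \end{equation}

  For $f,g\in\mathcal S(\R^d)$ set $F(y):=\|f(y,\cdot)\|_{L^p(\R^k)}$ and $G(y):=\|g(y,\cdot)\|_{L^p(\R^k)}$. We
  apply in turn Proposition~\ref{prop:propagators}(i), the bound~\eqref{eq:timeintegral}, and H\"older's
  inequality with~\eqref{eq:weight}:
  \begin{align*}
    |\langle T_hf,g\rangle|
    &\leq\int_{\R^n}\int_{\R^n}\int_{I_j}|K_t(|y|,|y'|)|\,
      \big|\langle V(t)f(y',\cdot),g(y,\cdot)\rangle\big|\,dt\,dy'\,dy\\
    &\les R^{-ku}\sum_{l,l'}\frac1{(1+|l-l'|)^2}\int_{S_{l'}}wF\,dy'\int_{S_l}wG\,dy\\
    &\les R^{1-(k+2n)u}\sum_{l,l'}\frac{\|F\|_{L^p(S_{l'})}\|G\|_{L^p(S_l)}}{(1+|l-l'|)^2}.
  \end{align*}
  Convolution with a summable sequence is bounded on $\ell^2$, and $\ell^p\subset\ell^2$. So the last sum is
  $\les\|f\|_p\|g\|_p$. As $k+2n=d+n$, the claim follows by duality and density.
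\end{proof}

Let $Q$ be the open convex quadrilateral in the $(u,v)$-plane with vertices
$$
  O=(0,0),\qquad A=\big(\tfrac1{d+n},0\big),\qquad B=\big(\tfrac1{2n},\tfrac1{2n}\big),\qquad
  A'=\big(0,\tfrac1{d+n}\big),
$$
see Figure~\ref{fig:riesz}. Lemma~\ref{lem:diagonal} concerns its diagonal $OB$. Since it allows an arbitrary
bounded $h$, it extends to all of $Q$.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=11]
  \fill[black!12] (0.125,0.2083)--(0.2083,0.125)--(0.5,0.125)--(0.5,0.5)--(0.125,0.5)--cycle;
  \draw[->] (0,0)--(0.55,0) node[right]{$u$};
  \draw[->] (0,0)--(0,0.55) node[above]{$v$};
  \draw[dashed] (0.2083,0.125)--(0.5,0.125) node[right]{$v=\frac1{2d}$};
  \draw[dashed] (0.125,0.2083)--(0.125,0.5) node[above]{$u=\frac1{2d}$};
  \draw (0,0) node[below left]{$O$}--(0.1667,0) node[below]{$A$}--(0.25,0.25) node[above right]{$B$}
        --(0,0.1667) node[left]{$A'$}--cycle;
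  \draw[line width=0.5mm] (0.2083,0.125) node[below right]{$C$}--(0.125,0.2083) node[above left]{$C'$};
  \draw (0.5,0.005)--(0.5,-0.005) node[below]{$\frac12$};
  \draw (0.005,0.5)--(-0.005,0.5) node[left]{$\frac12$};
\end{tikzpicture}
\caption{The quadrilateral $Q$ and the region~\eqref{eq:range_n} (shaded) for $d=4$, $n=2$. The critical
segment $CC'$ is a chord of $Q$.}
\label{fig:riesz}
\end{figure}

\begin{lem}\label{lem:quadrilateral}
  Assume $|h|\leq\ind_{I_j}$ and $(u,v)\in Q$. Then
  \begin{equation}\label{eq:dyadic}
    \|T_hf\|_q\les2^{j(1-\frac{d+n}2(u+v))}\|f\|_p.
  \end{equation}
\end{lem}
\begin{proof}
  Lemma~\ref{lem:diagonal} is \eqref{eq:dyadic} at the points $\theta B$ with $0\leq\theta<1$. Put
  $h^*(t):=\ov{h(-t)}$ and $H:=h^*\ast h$. From~\eqref{eq:Th} we read off
  $$
    T_h^*=T_{h^*},\qquad T_h^*T_h=\beta(D)T_H.
  $$
  The function $H$ is bounded by $2^{j+1}$ and vanishes outside $I_0\cup\dots\cup I_{j+1}$. Let
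  $0\leq u<\frac1{d+n}$. Then $u<\frac1{2n}$, so Lemma~\ref{lem:diagonal} applies to each
  $2^{-j-1}H\ind_{I_i}$ and gives
  $$
    \|T_hf\|_2^2\leq\|T_Hf\|_{p'}\|\beta(D)f\|_p
    \les2^j\sum_{i=0}^{j+1}2^{i(1-(d+n)u)}\|f\|_p^2\les2^{j(2-(d+n)u)}\|f\|_p^2.
  $$
  This is \eqref{eq:dyadic} at the points $\theta A$ with $0\leq\theta<1$. Applying it to $h^*$ and taking
  adjoints, we obtain \eqref{eq:dyadic} at $\theta A'$. Every point of $Q$ is a convex combination of
  $O,\theta A,\theta B,\theta A'$ for some $\theta<1$, and the exponent in~\eqref{eq:dyadic} is affine in
  $(u,v)$. So the Riesz-Thorin theorem completes the proof.
\end{proof}

Summation over $j$ now gives the key estimate.

\begin{prop}\label{prop:key}
  Assume $h\in L^1(\R)$ and $|h|\leq1$, and let $p,q\in[1,\infty]$ satisfy~\eqref{eq:range_n}. Then
  $\|T_hf\|_q\les\|f\|_p$.
\end{prop}
\begin{proof}
  The points of~\eqref{eq:range_n} with $u+v=\frac2{d+n}$ form the open segment between
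  $$
    C:=\Big(\frac2{d+n}-\frac1{2d},\,\frac1{2d}\Big)=\frac kd\,A+\frac nd\,B
    \qquad\text{and}\qquad C':=\frac kd\,A'+\frac nd\,B.
  $$
  These are interior points of two different sides of $Q$, so the open segment lies in $Q$. Fix $(u,v)$ on it
  and choose $\delta>0$ such that both points $(u,v)\pm(\delta,\delta)$ belong to $Q$. We apply
  Lemma~\ref{lem:quadrilateral} to $h\ind_{I_j}$ at these two points. For sets $E,F\subset\R^d$ of finite
  positive measure this gives
  $$
    |\langle T_h\ind_E,\ind_F\rangle|
    \les|E|^{\frac1p}|F|^{\frac1{q'}}\sum_{j\geq0}\min_\pm\big(2^{-j(d+n)}|E||F|\big)^{\pm\delta}
    \les|E|^{\frac1p}|F|^{\frac1{q'}},
  $$
  because the sum splits into two geometric sums with terms at most $1$. This holds at every point of the open
  segment, along which $p$ and $q$ both vary and $1<p<2<q<\infty$. By Marcinkiewicz' theorem the claim holds on
  the whole open segment.

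  Now let $(u,v)$ be any point of~\eqref{eq:range_n}. Since $\frac1d<\frac2{d+n}$, the segment from $(u,v)$ to
  $(\frac1{2d},\frac1{2d})$ meets the open segment $CC'$. The exponents $\tilde p,\tilde q$ of the intersection
  point satisfy $p\leq\tilde p$ and $\tilde q\leq q$. Choose a radial $\tau\in C_0^\infty(\R^d)$ with $\tau=1$ on
  $\supp(\beta)$. Then $T_h=\tau(D)T_h\tau(D)$, and \eqref{eq:young} gives
  \[
    \|T_hf\|_q\les\|T_h\tau(D)f\|_{\tilde q}\les\|\tau(D)f\|_{\tilde p}\les\|f\|_p. \qedhere
  \]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
  \emph{Sufficiency.} Assume~\eqref{eq:range} and let $f\in\mathcal S_{G_k}(\R^d)$. The function
  $|\nabla\Lambda|=(1-|\zeta|^2)^{-1/2}$ is smooth, positive and $G_k$-symmetric on $\Omega$. Hence
  $f_1:=(\chi_1|\nabla\Lambda|)(D)f$ satisfies $\Pi f_1=f_1$ and $\|f_1\|_p\les\|f\|_p$. For
  $h_\eps(t):=\frac1{2\pi}e^{-\eps|t|}$, formula~\eqref{eq:Th} reads
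  $$
    T_{h_\eps}f_1(x)=(2\pi)^{-\frac d2}\int_\Omega\frac{\eps}{\pi(\Lambda(\xi)^2+\eps^2)}\,
    \chi_1(\xi)\hat f(\xi)e^{ix\cdot\xi}\,|\nabla\Lambda(\xi)|\,d\xi.
  $$
  The first factor in the integral is the Poisson kernel, and the zero set of $\Lambda$ is
  $\Sp^{d-1}\cap\Omega$. By the coarea formula, $T_{h_\eps}f_1\to T\chi_1(D)f$ pointwise as $\eps\to0^+$.
  Proposition~\ref{prop:key} and Fatou's lemma give $\|T\chi_1(D)f\|_q\les\|f\|_p$. Since \eqref{eq:range_n}
  also holds with $k$ in place of $n$, we may exchange the blocks and get $\|T\chi_2(D)f\|_q\les\|f\|_p$. The two
  functions add up to $Tf$, which is $G_k$-symmetric.

  \medskip

  \emph{Necessity.} Assume $\|Tf\|_q\les\|f\|_p$ on $\mathcal S_{G_k}(\R^d)$. Take a radial Schwartz function
  $g$ with $\hat g=1$ on the sphere. Then $Tg=\mathcal J_d(|\cdot|)$ belongs to $L^q(\R^d)$. Moreover,
  $|\langle f,Tg\rangle|=|\langle Tf,g\rangle|\les\|f\|_p$ for $f\in\mathcal S_{G_k}(\R^d)$. By averaging over
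  $G_k$, this bound extends to all Schwartz functions $f$, so $\mathcal J_d(|\cdot|)\in L^{p'}(\R^d)$ as well.
  Now \eqref{eq:bessel2} forces $p',q>\frac{2d}{d-1}$, that is, $u,v>\frac1{2d}$.

  For the remaining condition let $R$ be large and consider the $G_k$-invariant set
  $$
    E:=\Big\{(y,z):R\leq|y|\leq2R,\ \dist\big(|y|-\tfrac{(n-1)\pi}4,2\pi\Z\big)\leq\tfrac12,\
    |z|\leq\sqrt R\Big\}.
  $$
  Its measure is $|E|\simeq R^{n+k/2}=R^{(d+n)/2}$. The set
  $\Gamma:=\{\xi\in\Sp^{d-1}:|\zeta|\leq\frac1{2\sqrt R}\}$ has $\sigma(\Gamma)\simeq R^{-k/2}$. For
  $\xi\in\Gamma$ and $(y,z)\in E$ we have $0\leq|y|-|y||\eta|\leq2R|\zeta|^2\leq\frac12$ and
  $|z\cdot\zeta|\leq\frac12$. In particular $\cos(|y||\eta|-\frac{(n-1)\pi}4)\geq\cos1$, and \eqref{eq:bessel2}
  gives
  $$
    \widehat{\ind_E}(\xi)=\frac{(2\pi)^{-\frac k2}}{|\Sp^{n-1}|}
    \int_E\mathcal J_n(|y||\eta|)\cos(z\cdot\zeta)\,dy\,dz
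    \gtrsim R^{\frac{1-n}2}|E|\qquad(\xi\in\Gamma).
  $$
  By assumption, $\int|\hat f|^2\,d\sigma=\langle Tf,f\rangle\les\|f\|_p\|f\|_{q'}$ for
  $f\in\mathcal S_{G_k}(\R^d)$. This inequality passes to $f=\ind_E$ by radial mollification. Hence
  $$
    R|E|\simeq R^{-\frac k2}R^{1-n}|E|^2\les\int_\Gamma|\widehat{\ind_E}|^2\,d\sigma\les|E|^{1+u+v}.
  $$
  Letting $R\to\infty$ we find $u+v\geq\frac2{d+n}$. Exchanging the blocks gives $u+v\geq\frac2{d+k}$, and
  \eqref{eq:range} follows.
\end{proof}

\section{Limiting Absorption Principles with symmetries}

To pass from $T$ to the resolvent we integrate over positive times only. The following standard observation
lets us replace the symbol by $\Lambda$.

\begin{prop}\label{prop:change}
  Let $c\in C^\infty(\Omega)$ be positive and $g\in C_0^\infty(\Omega)$. Then the following limits exist and
  agree:
  $$
    \lim_{\eps\to0^+}\int_\Omega\frac g{c\Lambda+i\eps}\,d\xi
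    =\lim_{\eps\to0^+}\int_\Omega\frac{g/c}{\Lambda+i\eps}\,d\xi.
  $$
\end{prop}
\begin{proof}
  In the coordinates $\lambda=\Lambda(\xi)$, $\omega=(\eta/|\eta|,\zeta)$ we have
  $(g/c)\,d\xi=\tilde g(\lambda,\omega)\,d\lambda\,d\omega$ with $\tilde g$ smooth and compactly supported. So
  the second limit exists by the Plemelj-Sokhotsky formula. After the substitution $\lambda=\eps t$, the
  difference of the two integrals is
  $$
    \iint\tilde g(\eps t,\omega)\left(\frac1{t+i/c(\eps t,\omega)}-\frac1{t+i}\right)dt\,d\omega.
  $$
  The integrand is $O((1+t^2)^{-1})$ uniformly in $\eps$ and $\omega$. Since
  $\int_\R(\frac1{t+ib}-\frac1{t+i})\,dt=0$ for every $b>0$, the difference tends to $0$ by dominated
  convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:LAP}}]
  Let $f\in\mathcal S_{G_k}(\R^d)$, $\mathcal R:=(|D|^s-1+i0)^{-1}$ and $\chi_0:=1-\chi_1-\chi_2$. On $\Omega$ we
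  have $|\xi|^s-1=c(\xi)\Lambda(\xi)$, where
  $$
    c(\xi):=\frac{|\xi|^s-1}{|\xi|^2-1}\Big(|\eta|+\sqrt{1-|\zeta|^2}\Big)
  $$
  is smooth, positive and $G_k$-symmetric. For $h_\eps(t):=-ie^{-\eps t}\ind_{t>0}$ we have
  $\int h_\eps(t)e^{it\Lambda}\,dt=(\Lambda+i\eps)^{-1}$. So Proposition~\ref{prop:change} shows that
  $$
    \mathcal R\chi_1(D)f=\lim_{\eps\to0^+}T_{h_\eps}\big((\chi_1/c)(D)f\big)\qquad\text{pointwise}.
  $$
  Proposition~\ref{prop:key} and Fatou's lemma give $\|\mathcal R\chi_1(D)f\|_q\les\|f\|_p$. The same bound for
  $\chi_2$ follows by exchanging the blocks.

  The remaining term needs no symmetry. As in~\cite{Man}, we compare it with a Bessel potential:
  $$
    \mathcal R\chi_0(D)f=\mu(D)(1-\Delta)^{-\frac s2}f,\qquad
    \mu(\xi):=\chi_0(\xi)\frac{(1+|\xi|^2)^{s/2}}{|\xi|^s-1}.
  $$
  The function $\chi_0$ vanishes near the sphere and equals $1$ near the origin and near infinity. With
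  $\gamma:=\min\{s,2\}$, the function $\tilde\mu(\xi):=\mu(\xi)-1+2e^{-|\xi|^2}$ therefore satisfies
  $$
    |\partial^\alpha\tilde\mu(\xi)|\leq C_\alpha|\xi|^{-|\alpha|}\min\{|\xi|,|\xi|^{-1}\}^\gamma
    \qquad(\xi\neq0,\ \alpha\in\N_0^d).
  $$
  In a smooth dyadic decomposition of $\tilde\mu$, the piece at $|\xi|\simeq2^l$ thus has an inverse Fourier
  transform of $L^1$-norm $O(2^{-\gamma|l|})$, $l\in\Z$. Hence $\mu(D)$ is convolution with a finite measure and
  is bounded on $L^q(\R^d)$. Finally, $(1-\Delta)^{-s/2}$ maps $L^p(\R^d)$ to $L^q(\R^d)$ whenever $p\leq q$ and
  \eqref{eq:sobolev} holds. This is the classical Bessel potential estimate, which follows from the inequalities
  of Young and Hardy-Littlewood-Sobolev, see~\cite[Chapter~V]{St70}.
\end{proof}

\begin{rem}
  The first half of this proof works near any simple zero $r_0>0$ of a smooth real symbol $P$. After rescaling
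  to $r_0=1$ we have $P(|\xi|)=\pm c(\xi)\Lambda(\xi)$ with $c>0$ near the sphere, and for the minus sign one
  integrates over negative times. So Proposition~\ref{prop:key} also controls the singular part of the more
  general operators $(P(|D|)+i0)^{-1}$ considered in~\cite[Section~3]{Man}.
\end{rem}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:blocks}}]
  Let $\Omega_i$ be the set $\Omega$ obtained by taking the $i$-th block as $\eta$ and all other variables as
  $\zeta$. The sets $\Omega_1,\ldots,\Omega_N$ are $G$-invariant and cover the sphere, so there are $G$-symmetric
  $\chi_i\in C_0^\infty(\Omega_i)$ whose sum is $1$ near the sphere. Proposition~\ref{prop:key} requires no
  symmetry in $z$. Applied with $n=d_i\geq m$, it bounds $T\chi_i(D)f$ and $\mathcal R\chi_i(D)f$ exactly as
  above, and the estimate away from the sphere is unchanged. Up to the order of the coordinates, $G$ is a
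  subgroup of $O(d-m)\times O(m)$, so the necessity of~\eqref{eq:range} follows from Theorem~\ref{thm:main}. The
  last assertion is the case $q=p'$, since $\int|\hat f|^2\,d\sigma=\langle Tf,f\rangle$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain.
\newblock Estimations de certaines fonctions maximales.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 301:499--502, 1985.

\bibitem{CSWW} A.~Carbery, A.~Seeger, S.~Wainger, and J.~Wright.
\newblock Classes of singular integral operators along variable lines.
\newblock {\em J. Geom. Anal.}, 9:583--605, 1999.

\bibitem{CKLS} Y.~Cho, Y.~Kim, S.~Lee, and Y.~Shim.
\newblock Sharp $L^p$-$L^q$ estimates for Bochner-Riesz operators of negative index in $\R^n$, $n\geq3$.
\newblock {\em J. Funct. Anal.}, 218:150--167, 2005.

\bibitem{Fos} D.~Foschi.
\newblock Inhomogeneous Strichartz estimates.
\newblock {\em J. Hyperbolic Differ. Equ.}, 2:1--24, 2005.

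\bibitem{Gut} S.~Guti\'errez.
\newblock Non trivial $L^q$ solutions to the Ginzburg-Landau equation.
\newblock {\em Math. Ann.}, 328:1--25, 2004.

\bibitem{JKL} E.~Jeong, Y.~Kwon, and S.~Lee.
\newblock Uniform Sobolev inequalities for second order non-elliptic differential operators.
\newblock {\em Adv. Math.}, 302:323--350, 2016.

\bibitem{KT} M.~Keel and T.~Tao.
\newblock Endpoint Strichartz estimates.
\newblock {\em Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KRS} C.~E. Kenig, A.~Ruiz, and C.~D. Sogge.
\newblock Uniform Sobolev inequalities and unique continuation for second order constant coefficient
differential operators.
\newblock {\em Duke Math. J.}, 55:329--347, 1987.

\bibitem{KLOS} S.~Kinoshita, J.~Lee, D.~Oliveira e Silva, and S.~Shiraki.
\newblock The Fourier restriction problem for biradial functions.
\newblock arXiv:2610.27967, 2026.

\bibitem{Man} R.~Mandel.
\newblock The Restriction-Extension Operator on Lebesgue spaces with symmetries and applications to the
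Limiting Absorption Principle.
\newblock arXiv:2303.03020, 2023.

\bibitem{MO} R.~Mandel and D.~Oliveira e Silva.
\newblock The Stein-Tomas inequality under the effect of symmetries.
\newblock {\em J. Anal. Math.}, 150:547--582, 2023.

\bibitem{Sog} C.~D. Sogge.
\newblock {\em Fourier Integrals in Classical Analysis}.
\newblock Cambridge University Press, 1993.

\bibitem{St70} E.~M. Stein.
\newblock {\em Singular Integrals and Differentiability Properties of Functions}.
\newblock Princeton University Press, 1970.

\bibitem{St93} E.~M. Stein.
\newblock {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}.
\newblock Princeton University Press, 1993.

\bibitem{SW} E.~M. Stein and G.~Weiss.
\newblock {\em Introduction to Fourier Analysis on Euclidean Spaces}.
\newblock Princeton University Press, 1971.

\bibitem{Ster} J.~Sterbenz.
\newblock Angular regularity and Strichartz estimates for the wave equation. With an appendix by I.~Rodnianski.
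\newblock {\em Int. Math. Res. Not.}, 2005(4):187--231, 2005.

\bibitem{Tom} P.~A. Tomas.
\newblock A restriction theorem for the Fourier transform.
\newblock {\em Bull. Amer. Math. Soc.}, 81:477--478, 1975.

\end{thebibliography}

\end{document}
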